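\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{parts}{\begin{list}{}{\setlength{\labelwidth}{1.5\parindent}
\setlength{\labelsep}{.5\parindent}\setlength{\leftmargin}{2\parindent}
\setlength{\itemsep}{0pt}}}{\end{list}}
\newcommand{\Part}[1]{\item[\upshape#1]}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\bar{\QQ}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Xcal}{\mathcal{X}}
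\newcommand{\e}{\epsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title[Computable Degenerations of Dynamical Degrees]
{Every Computable Degeneration of Dynamical Degrees Occurs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xie has shown that in a family of dominant rational maps~$f_t$, the
dynamical degree $\delta(f_t)$ is lower semi-continuous in~$t$ and can
be computed to any precision. We prove a converse, and so classify the
functions $t\mapsto\delta(f_t)$ up to an increasing change of scale:
they are the functions whose values are ordered by a computable chain
of Zariski closed subsets of the base. All of them come from
birational maps of~$\PP^{12}$. In particular, the exceptional sets of
Silverman and Call are exactly the Galois-stable recursively
enumerable sets, the primes modulo which a dynamical degree drops may
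form any recursively enumerable set, and there are families in which
the dynamical degree determines the parameter up to Galois conjugacy.
\end{abstract}

\maketitle

\section{Introduction}

The degrees of the iterates of a dominant rational map
$f:\PP^N\dashrightarrow\PP^N$ have an exponential growth rate
\[
  \delta(f)=\lim_{n\to\infty}(\deg f^n)^{1/n},
\]
called the (\emph{first}) \emph{dynamical degree} of~$f$. If~$f$
depends on parameters, then~$\delta$ may be smaller at special
parameters than at the generic one. Our aim is to determine all of the
patterns in which such drops can occur.

For a family~$f_T$ over a curve~$T/\Qbar$, Silverman and
Call~\cite{SC} introduced the \emph{exceptional set}
\[
  \Ecal(f_T)=\bigl\{t\in T(\Qbar):\delta(f_t)<\delta(f_T)\bigr\}.
\]
They conjectured that~$\delta$ drops by more than a given positive
amount at only finitely many parameters. They also asked
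when~$\Ecal(f_T)$ has bounded height, and when two exceptional sets
with infinite intersection must agree up to a finite set
\cite[Questions~2 and~3]{SC}. They proved both properties for a class
of quadratic maps of~$\PP^2$, and they recorded examples of Xie in
which both fail. In those examples~$\Ecal(f_T)$ is an orbit of an
affine map of the line. Over $\Spec\ZZ$, Xie~\cite{Xie15} had earlier
found a map whose dynamical degree drops modulo every prime.

The conjecture is now a theorem of Xie~\cite{Xie24}, who showed that
$t\mapsto\delta(f_t)$ is lower semi-continuous in the Zariski
topology. In the same paper he gave an algorithm that
computes~$\delta$ to any precision. We show that these two facts are
the only constraints on the way in which the numbers~$\delta(f_t)$ are
ordered.

\begin{definition}
A \emph{base} is an integral locally closed subscheme~$T$
of~$\PP^r_\ZZ$ or of~$\PP^r_\QQ$. Examples are $\Spec\ZZ$ and
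quasi-projective varieties over number fields or finite fields. By a
point of~$T$ we mean a point of the scheme. A \emph{family} is a
rational map $f_T:\PP^N_T\dashrightarrow\PP^N_T$ over~$T$ that is
defined at the generic point of every fiber and induces a dominant
map~$f_t$ on it.

A sequence $Z_1,Z_2,\ldots$ of closed subsets of~$T$ is
\emph{computable} if some algorithm, given~$i$, produces finitely many
forms in $\ZZ[t_0,\ldots,t_r]$ whose zero set in~$T$ is~$Z_i$. It is a
\emph{chain} if for all~$i,j$ we have $Z_i\subseteq Z_j$ or
$Z_j\subseteq Z_i$. Two functions $\varphi,\varphi':T\to\RR$ are
\emph{order equivalent} if
$\varphi(s)<\varphi(t)\Leftrightarrow\varphi'(s)<\varphi'(t)$ for all
$s,t\in T$.
\end{definition}

\begin{theorem}
\label{thm:classify}
Let~$T$ be a base and let $\varphi:T\to\RR$ be a function. The
following are equivalent.
\begin{parts}
\Part{(a)}
The function~$\varphi$ is order equivalent to $t\mapsto\delta(f_t)$
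for a family of dominant rational maps of some~$\PP^N$.
\Part{(b)}
The same is true for a family of birational maps of~$\PP^{12}$.
\Part{(c)}
There is a computable chain $Z_1,Z_2,\ldots$ of closed subsets of~$T$
such that
\[
  \varphi(s)<\varphi(t)\quad\Longleftrightarrow\quad
  \text{some $Z_i$ contains $s$ but not $t$.}
\]
\end{parts}
\end{theorem}

The implication (a)$\Rightarrow$(c) follows fairly quickly from Xie's
results. The main point is (c)$\Rightarrow$(b), which we prove in a
stronger form that does not require the~$Z_i$ to be a chain.

\begin{theorem}
\label{thm:realize}
Let $Z_1,Z_2,\ldots$ be a computable sequence of closed subsets of a
base~$T$, and let $I(t)=\{i:t\in Z_i\}$. There is a family~$f_T$ of
birational maps of~$\PP^{12}$ such that for all $s,t\in T$\textup:
\begin{parts}
\Part{(a)}
If $I(s)=I(t)$, then $\delta(f_s)=\delta(f_t)$.
\Part{(b)}
If the least integer lying in exactly one of~$I(s)$ and~$I(t)$ lies
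in~$I(s)$, then $\delta(f_s)<\delta(f_t)$.
\end{parts}
Formulas for~$f_T$ can be computed from an algorithm for the~$Z_i$.
\end{theorem}

\begin{corollary}
\label{cor:main}
\leavevmode
\begin{parts}
\Part{(a)}
Let~$T$ be a geometrically integral quasi-projective curve over a
number field~$F$. A subset of~$T(\Qbar)$ is the exceptional set of a
family defined over~$F$ if and only if it is $\Gal(\Qbar/F)$-stable
and recursively enumerable.
\Part{(b)}
A set of primes has the form $\{p:\delta(f_p)<\delta(f_\QQ)\}$ for a
family over $\Spec\ZZ$ if and only if it is recursively enumerable.
\Part{(c)}
Every base carries a family for which $t\mapsto\delta(f_t)$ is
injective.
\Part{(d)}
No algorithm decides whether the exceptional set of a family
over~$\mathbb{A}^1_\QQ$ has bounded height. No algorithm decides
whether the exceptional sets of two such families have both infinite
intersection and infinite symmetric difference.
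\end{parts}
In each case it suffices to use birational maps of~$\PP^{12}$.
\end{corollary}

\begin{remark}
Part~(a) settles the questions of Silverman and Call for unrestricted
families, in the sense that it lists all exceptional sets. The prime
numbers, the singular moduli, the totally real numbers, and the whole
of~$\Qbar$ all occur. Part~(c) gives a family over the line in which
two algebraic parameters have the same dynamical degree only if they
are conjugate, and a Cremona transformation over~$\ZZ$ whose
reductions have pairwise distinct dynamical degrees.
\end{remark}

\begin{remark}
We prescribe the order of the numbers~$\delta(f_t)$, not their values.
We do not claim that~$12$ is the least possible dimension. Our results
say nothing about the questions of~\cite{SC} for surfaces, or under
the added hypothesis that the generic map is algebraically stable.
\end{remark}

The proof of Theorem~\ref{thm:realize} runs a computer program on the
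orders of the poles of the iterates of a map. The program steers an
affine recurrence in the residue field, and this recurrence evaluates
the equations of $Z_1,Z_2,\ldots$ at~$t$. Whenever the value is zero,
one pole has smaller order than usual. Each pole creates divisors that
start the program afresh, so the loss affects the exponential growth
rate. The main difficulty is to exclude every other cancellation, for
all iterates, all parameters, and all characteristics at once. We do
this by a parity argument with valuations of rank two.

Several ingredients come from elsewhere. The use of an affine
recurrence to produce exceptional parameters is taken from Xie's
examples in~\cite[Section~4]{SC}. That piecewise linear maps can
simulate machines is well known; see~\cite{KCG,SS}. Computing degrees
by counting the divisors that first become singular at each step is
the method of Halburd~\cite{Hal}, and the power series equation that
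it leads to is of the kind used by Bell, Diller, Jonsson, and
Krieger~\cite{BDJ,BDJK} to find transcendental dynamical degrees.

The sections are arranged as follows.
\begin{parts}
\Part{\S\ref{sec:recurrence}}
We encode a computable list of polynomials in a recurrence that is
driven by a piecewise linear map.
\Part{\S\ref{sec:map}}
We lift the recurrence to a birational map and exclude unwanted
cancellation.
\Part{\S\ref{sec:degree}}
We compute the dynamical degree of that map.
\Part{\S\ref{sec:families}}
We deduce Theorem~\ref{thm:realize}.
\Part{\S\ref{sec:converse}}
We prove Theorem~\ref{thm:classify} and Corollary~\ref{cor:main}.
\end{parts}

\section{A Recurrence with Prescribed Zeros}
\label{sec:recurrence}

This section contains all of the programming that we need. We write
$x^+=\max(x,0)$.

\begin{definition}
A \emph{machine} consists of an integer $M\ge1$ and functions
$\sigma,\Delta,\Delta':\{0,\ldots,M\}\to\ZZ$ such that the sequence
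defined by $q_0=c_0=c_0'=0$ and
\begin{equation}
\label{eq:machine}
\begin{gathered}
  q_{n+1}=\sigma(q_n)+(1-c_n)^++2(1-c_n')^+,\\
  c_{n+1}=c_n+\Delta(q_n),\qquad c'_{n+1}=c_n'+\Delta'(q_n)
\end{gathered}
\end{equation}
satisfies $1\le q_n\le M$ and $c_n,c_n'\ge0$ for all $n\ge1$. A
\emph{labelling} is a function~$\mu$ from $\{1,\ldots,M\}$ to the
units of a ring. Its \emph{output} is the sequence
\[
  b_0=1,\qquad b_n=\mu(q_n)b_{n-1}+1\quad\text{for $n\ge1$.}
\]
\end{definition}

\begin{proposition}
\label{prop:word}
Let~$S$ be the ring of Laurent polynomials over~$\ZZ$ in finitely many
variables~$\tau_j$, let~$\zeta$ be one more variable, and let
$Q_1,Q_2,\ldots\in S$ be a computable sequence. There are a machine, a
labelling with values in
\[
  \Acal=\{1,\,-1,\,\zeta^{-1},\,-\zeta\}\cup\{\tau_j^{\pm1}\},
\]
and non-empty finite sets $N_1,N_2,\ldots$ of positive integers with
$\max N_i<\min N_{i+1}$, such that the output $b_n\in S[\zeta^{\pm1}]$
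has the following properties.
\begin{parts}
\Part{(a)}
If $n\in N_i$, then $b_n=\pm\zeta^{-1}Q_i$.
\Part{(b)}
If~$n$ lies in no~$N_i$, then some coefficient of~$b_n$ is a unit
of~$S$.
\end{parts}
\end{proposition}

\begin{proof}
For $a\in\Acal$, let $\lambda_a(b)=ab+1$. The maps~$\lambda_1$ and
$\lambda_{-1}\lambda_1\lambda_{-1}$ are $b\mapsto b+1$ and
$b\mapsto b-1$. Following~$\lambda_a$ by the second of these gives
$b\mapsto ab$. For a monomial $u\in S$ we have
$u(u^{-1}b\pm1)=b\pm u$. Hence translation by any element of~$S$ is an
explicit composition of maps~$\lambda_a$ with
$a\in\{\pm1,\tau_j^{\pm1}\}$.

We now spell a computable infinite word in the alphabet~$\Acal$, and
we apply the corresponding maps to~$1$. The first letter is~$-\zeta$,
which gives $-\zeta+1$. Then for $i=1,2,\ldots$ we translate the
current value to $-\zeta+Q_i$ and append the three letters
$\zeta^{-1},1,-\zeta$. They give in turn
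\[
  \zeta^{-1}Q_i,\qquad 1+\zeta^{-1}Q_i,\qquad -\zeta+1-Q_i.
\]
During a translation, the coefficient of~$\zeta$ is always a unit.

Suppose that we pad this word by inserting finitely many pairs $-1,-1$
after each letter. Each pair replaces a value~$b$ by the values
$b,1-b,b$. So apart from the initial~$1$, every value has one of the
forms
\[
  u\zeta+Q\quad(u\in S^*,\ Q\in S),\qquad
  1\pm\zeta^{-1}Q_i,\qquad \pm\zeta^{-1}Q_i.
\]
Let~$N_i$ be the set of positions at which the $i$th round produces
the last form. Then~(a) and~(b) hold. It remains to find a labelled
machine for which $\mu(q_1)\mu(q_2)\cdots$ is such a padded word.

By Minsky's theorem \cite[Chapter~14]{Min}, a Turing machine can be
simulated step by step by a finite program with two counters, both
initially zero, whose instructions add~$1$ to a counter, or test
whether a counter is zero and subtract~$1$ if it is not. Allowing also
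instructions that print a letter, we obtain such a program that prints
our word. We may assume that its first instruction prints the first
letter.

Turn each printing instruction into one \emph{step}, labelled by the
letter that it prints. Turn each other instruction into two steps,
both labelled~$-1$, of which the first does nothing and the second
executes the instruction. Number the steps $1,\ldots,J$, beginning
with the initial one, and let $M=4J+3$. For $q\ge4$, we
let~$\lfloor q/4\rfloor$ specify the step, and we read the two binary
digits of $q\bmod4$ as the results of testing the two counters for
zero. Define~$\mu(q)$ to be the label of the step, $\Delta(q)$
and~$\Delta'(q)$ to be its effect on the counters, and~$\sigma(q)$ to
be four times the number of the next step. For $q\le3$, put
$\sigma(q)=4$ and $\Delta(q)=\Delta'(q)=0$, with label~$1$.

In~\eqref{eq:machine}, the residue $q_{n+1}\bmod4$ records which
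of~$c_n$ and~$c_n'$ vanish. Every test is preceded by a step that
leaves the counters alone, so this information is current whenever it
is used. Thus~\eqref{eq:machine} executes the program.
\end{proof}

Next we write a machine as a homogeneous piecewise linear map. Let
\[
  \Lcal=\bigl\{(i,-1,0,0):1\le i\le M+1\bigr\}
        \cup\bigl\{(1,0,-1,0),(1,0,0,-1)\bigr\}.
\]

\begin{lemma}
\label{lem:PL}
For every machine there are a $4$-by-$4$ integer matrix~$A$ with first
row $(1,0,0,0)$ and vectors $\beta_\ell\in\ZZ^4$ with first entry~$0$
such that the map
\[
  \Theta(x)=Ax+\sum_{\ell\in\Lcal}(\ell\cdot x)^+\beta_\ell
\]
satisfies $\Theta^n(1,0,0,0)=(1,q_n,c_n,c_n')$ for all $n\ge0$.
\end{lemma}

\begin{proof}
On $\{0,\ldots,M\}$, the functions $q\mapsto(i-q)^+$ for
$1\le i\le M+1$ form a triangular system with ones on the diagonal.
So~$\sigma$, $\Delta$, and~$\Delta'$ are integer combinations of them.
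Substitute these expressions into~\eqref{eq:machine}.
\end{proof}

\section{A Birational Map that Runs a Machine}
\label{sec:map}

Throughout this section and the next, we fix a machine, a map~$\Theta$
as in Lemma~\ref{lem:PL}, and an integer $R\ge1$. Let~$k$ be any
field, let $K=k(\e)$ be a rational function field, and let~$\mu$ be a
labelling with values in $k^*\e^{8\ZZ}$. We put $\mu(0)=1$.

\begin{definition}
We use ten variables $X_1,\ldots,X_4,Y_1,\ldots,Y_5,y$, and we
write~$Y^\ell$ for the monomial with exponent $\ell\in\ZZ^5$, viewing
$\ZZ^4$ as $\ZZ^4\times\{0\}$. With~$A_i$ the $i$th row of~$A$, let
\begin{gather*}
  m(u)=\frac{1+\e u}{1+(\e+\e^2)u},\qquad
  \psi_\nu(u)=\frac{(1+\nu\e u)(1+\e^7u)}{(1+\e^3u)(1+\e^5u)},\\
  F_i=Y^{A_i}\prod_{\ell\in\Lcal}(1+\e Y^\ell)^{\beta_{\ell,i}},\qquad
  W_i=Y_1^{1-2i}Y_2^2,\\
  \alpha=\frac{1}{1+\e W_1^{-1}}\prod_{i=1}^M\psi_{\mu(i)/\mu(i-1)}(W_i).
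\end{gather*}
We define a rational self-map~$g$ of $\Xcal=(\PP^1_K)^{10}$ by
\begin{equation}
\label{eq:g}
\begin{aligned}
  X_i\circ g&=m(Y_i)&&\text{for $1\le i\le4$,}\\
  Y_1\circ g&=X_1Y_1^2\,m(Y_5)^R,\\
  Y_i\circ g&=X_iF_i^2&&\text{for $2\le i\le4$,}\\
  Y_5\circ g&=m(Y_5)(Y_1y)^2,\\
  y\circ g&=\alpha y+1.
\end{aligned}
\end{equation}
For a rational function~$u$ on~$\Xcal$, we write $u^{(n)}=u\circ g^n$.
\end{definition}

The map~$g$ is birational. Indeed,~$m$ is a M\"obius transformation,
so~\eqref{eq:g} can be solved first for $Y_1,\ldots,Y_4$, then
for~$y$, then for~$Y_5$, and finally for the~$X_i$. The machine will
run on the orders of the poles of $Y_1,\ldots,Y_4$, and its output
will appear in~$y$. The variable~$Y_5$ detects zeros of the output and
restarts the machine.

\begin{theorem}
\label{thm:g}
For every machine one can compute an integer~$R$ with the following
property. Let~$g$ and~$\tilde g$ be the maps attached to two pairs
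$(k,\mu)$ and $(\tilde k,\tilde\mu)$, with outputs~$b_n$
and~$\tilde b_n$.
\begin{parts}
\Part{(a)}
If~$b_n$ and~$\tilde b_n$ vanish for the same~$n$, then
$\delta(g)=\delta(\tilde g)$.
\Part{(b)}
If~$n$ is the least index for which exactly one of them vanishes, and
if $b_n=0$, then $\delta(g)<\delta(\tilde g)$.
\end{parts}
\end{theorem}

We prove Theorem~\ref{thm:g} in Section~\ref{sec:degree}, after
describing the geometry of~$g$. We call the binomials that appear
in~\eqref{eq:g} \emph{walls}. They are
\begin{align*}
  &1+\e Y_i\quad\text{and}\quad 1+(\e+\e^2)Y_i
     &&\text{for $1\le i\le5$,}\\
  &1+\e Y^\ell&&\text{for $\ell\in\Lcal$,}
\end{align*}
together with the $4M+1$ factors in the numerator and denominator
of~$\alpha$. Every wall has the form
\begin{equation}
\label{eq:wall}
  w=1+\gamma Y^\ell
  \quad\text{with $\ell$ primitive, $\gamma\in K^*$, and $\ord_\e\gamma$ odd.}
\end{equation}
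Its zero set in the torus is a translate of a subtorus, whose closure
is a prime divisor~$D_w$ of~$\Xcal$. These divisors are distinct. To
see this, we need only compare walls having the same~$\pm\ell$. The
two walls in~$Y_i$ clearly have different zeros. The walls in~$W_i$
vanish at values of~$W_i$ whose $\e$-orders are $1$, $-3$, $-5$, $-7$,
or congruent to~$-1$ modulo~$8$, and no two of these agree.

Let~$\Bcal$ consist of the divisors~$D_w$ and the twenty
\emph{coordinate divisors} on which a variable is~$0$ or~$\infty$.
Let~$\Ucal\subset\Xcal$ be the complement of their union. We write
$o_D=-\ord_D$ for the order of the pole along~$D$.

\begin{proposition}
\label{prop:geometry}
\leavevmode
\begin{parts}
\Part{(a)}
The restriction of~$g$ to~$\Ucal$ is an open immersion, and its image
meets no coordinate divisor other than $\{y=0\}$.
\Part{(b)}
For every $D\in\Bcal$, every wall $w=1+\gamma Y^\ell$, and every
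$n\ge1$,
\[
  o_D\bigl(w^{(n)}\bigr)=\Bigl(\ell\cdot o_D\bigl(Y^{(n)}\bigr)\Bigr)^+.
\]
\end{parts}
\end{proposition}

\begin{proof}
(a) Use~$m(Y_5)$ as a coordinate in place of~$Y_5$. We obtain~$g$ by
multiplying each~$X_i$ by a unit that depends only on the other
coordinates, doing the same to~$m(Y_5)$, replacing~$y$ by
$\alpha y+1$, and finally applying an automorphism of~$\Xcal$. Each
step is an open immersion. The right-hand sides of~\eqref{eq:g} are
regular on~$\Ucal$, and all but the last are units.

\par\noindent(b) Order~$\ZZ^2$ lexicographically. We first construct a
valuation $V=(V_1,V_2):K(\Xcal)^*\to\ZZ^2$ such that $V_1=\ord_D$, the
restriction of~$V_2$ to~$K$ is~$\ord_\e$, and
\begin{equation}
\label{eq:parity}
  V_2\bigl(X_i^{(n)}\bigr)=0\quad\text{and}\quad
  V_2\bigl(m(Y_i^{(n)})\bigr)=0\quad\text{for all $i$}
\end{equation}
when $n=0$. We will choose generators $u_1,\ldots,u_{10}$ of
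$K(\Xcal)$ over~$K$ for which~$\ord_D$ is the $u_1$-adic valuation. We
then let~$V$ be the monomial valuation that is trivial on
$k(u_2,\ldots,u_{10})$ and has $V(u_1)=(1,0)$ and $V(\e)=(0,1)$.

If~$D$ is the zero or the pole of one of the functions $X_i$,
$m(Y_i)$, $y$, we take these functions or their inverses as
generators, and~\eqref{eq:parity} is clear. If~$D$ is the zero or the
pole of~$Y_j$, we use~$Y_j^{\pm1}$ in place of~$m(Y_j)$. Then
$V(m(Y_j))=0$, because $m(0)=1$ and $m(\infty)=(1+\e)^{-1}$.

In the remaining case, $D=D_w$ with $w=1+c\,\e^jY^\ell$, where
$c\in k^*$ and~$\ell$ has two non-zero entries. Choose
$\omega\in\ZZ^5$ with $\ell\cdot\omega=-j$, and write
$Y_i=\e^{\omega_i}\hat Y_i$. Extend~$\ell$ to a basis of~$\ZZ^5$. As
generators we take $u_1=1+c\hat Y^\ell$, the monomials in~$\hat Y$
given by the other four basis vectors, the~$X_i$, and~$y$. No standard
basis vector is a multiple of~$\ell$, so each~$\hat Y_i$ is a $V$-unit
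whose residue is transcendental over~$k$. Hence the numerator and the
denominator of~$m(Y_i)$ both have value $(0,\min(0,1+\omega_i))$. This
gives~\eqref{eq:parity} for $n=0$.

Now suppose that~\eqref{eq:parity} holds for some~$n$.
By~\eqref{eq:g}, each~$Y_i^{(n+1)}$ is the product of a square and of
functions occurring in~\eqref{eq:parity}, so $V_2(Y_i^{(n+1)})$ is
even. For a wall~\eqref{eq:wall}, it follows that
$u=(\gamma Y^\ell)^{(n+1)}$ has~$V_2(u)$ odd. In particular
$V(u)\ne0$, and therefore
\[
  V\bigl(w^{(n+1)}\bigr)=V(1+u)=\min\bigl(0,V(u)\bigr).
\]
The first component of this equality is~(b) for $n+1$. Since
$V(\e)=V(\e+\e^2)$, the equality also gives $V(m(Y_i^{(n+1)}))=0$.
Finally $X_i^{(n+1)}=m(Y_i^{(n)})$, so~\eqref{eq:parity} holds for
$n+1$, and we are done by induction.
\end{proof}

\section{The Dynamical Degree of the Map}
\label{sec:degree}

The degree of a divisor on~$\Xcal$ will mean the sum of its ten
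partial degrees, and the degree of a function will mean the degree of
its polar divisor. Up to a bounded factor, the degree of~$g^n$ as a
self-map of~$\PP^{10}$ is the sum of the degrees of its ten coordinate
functions.

Let~$\Gamma$ be a prime divisor of~$\Xcal$, and suppose that the orbit
of its generic point first lies outside~$\Ucal$ at time $j\ge0$. By
Proposition~\ref{prop:geometry}(a), the map~$g^j$ is an open immersion
near that point, and it carries~$\Gamma$ to some $D\in\Bcal$. We then
say that~$\Gamma$ has \emph{type} $(D,j)$, and we have
\begin{equation}
\label{eq:transport}
  o_\Gamma\bigl(u^{(n)}\bigr)=o_D\bigl(u^{(n-j)}\bigr)
  \quad\text{for all $n\ge j$ and $u\in K(\Xcal)^*$.}
\end{equation}
Since~$g$ is birational, at most one divisor has type~$(D,j)$.
Let~$p_{D,j}$ be its degree, or~$0$ if there is none. For $D\in\Bcal$
and a wall~$w$, we form the power series
\[
  p_D=\sum_{j\ge0}p_{D,j}z^j,\qquad
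  G_{w,D}=\sum_{n\ge1}o_D\bigl(w^{(n)}\bigr)z^n,\qquad
  B=\sum_{n:\,b_n=0}z^n.
\]
Proposition~\ref{prop:geometry} shows that~$G_{w,D}$ has non-negative
coefficients, and that $p_D=1$ for every coordinate divisor other than
$\{y=0\}$.

\begin{proposition}
\label{prop:count}
For every wall~$w$ we have
\begin{equation}
\label{eq:renewal}
  p_{D_w}=\deg D_w+\sum_{D\in\Bcal}G_{w,D}\,p_D.
\end{equation}
Further, $1/\delta(g)$ is the smallest of the radii of convergence of
the series~$p_{D_w}$.
\end{proposition}

\begin{proof}
The constant terms in~\eqref{eq:renewal} agree. Let $n\ge1$. A
component~$\Gamma$ of the divisor of~$w^{(n)}$ has some type $(D,j)$
with $j\le n$, since~$w$ is a unit on~$\Ucal$. If $j=n$, then~$D$ is
the divisor of a wall or is $\{y=0\}$, so $D=D_w$ and~$\Gamma$ is a
simple zero. If $j<n$, then~\eqref{eq:transport} shows that~$\Gamma$
is a pole of order $o_D(w^{(n-j)})$. Equating the degrees of the zeros
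and the poles gives~\eqref{eq:renewal}, and also shows that
$\deg w^{(n)}=p_{D_w,n}$.

It follows that $p_{D_w,n}=O(\deg g^n)$. Conversely, taking
$w=1+\e Y_i$ gives $\deg X_i^{(n+1)}=\deg Y_i^{(n)}=p_{D_w,n}$, and
the last line of~\eqref{eq:g} gives
$\deg y^{(n)}\le1+\sum_{j<n}\deg\alpha^{(j)}$. So $\deg g^n$ and
$\max_w p_{D_w,n}$ have the same exponential growth rate.
\end{proof}

We call a quantity \emph{universal} if it depends only on the machine,
$\Theta$, and~$R$, and not on~$k$ or~$\mu$. The walls and the elements
of~$\Bcal$ are indexed in a universal way. Four elements of~$\Bcal$
will be called \emph{starting divisors}, and we attach to each of them
a time~$n_D$ and a size~$R_D$:
\[
\begin{array}{c|cccc}
  D & Y_1=\infty & X_1=\infty & m(Y_1)=\infty & m(Y_5)=\infty\\ \hline
  n_D & 0&1&2&1\\
  R_D & 1&1&1&R
\end{array}
\]
The numerator and denominator of~$m(Y_5)$ will be called the
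\emph{special walls}. No other wall involves~$Y_5$.

\begin{proposition}
\label{prop:kernel}
\leavevmode
\begin{parts}
\Part{(a)}
If~$w$ is special and~$D$ is a starting divisor, then
\[
  G_{w,D}+2R_Dz^{n_D+2}B
\]
is universal. In all other cases~$G_{w,D}$ is universal.
\Part{(b)}
If $D=\{y=0\}$, then $G_{w,D}=0$. If $D=\{m(Y_5)=\infty\}$ and~$w$ is
special, then the coefficient of~$z^2$ in~$G_{w,D}$ is~$2R$.
\Part{(c)}
There are constants $C,\Lambda\ge2$, computable from the machine and
independent of~$R$, such that the coefficient of~$z^n$ in~$G_{w,D}$ is
at most~$CR\Lambda^n$. It is at most~$C\Lambda^n$ unless~$D$ is the
divisor of a special wall.
\end{parts}
\end{proposition}

\begin{proof}
Fix~$D$, write $o=o_D$, and let
$x_n=\bigl(o(Y_1^{(n)}),\ldots,o(Y_4^{(n)})\bigr)$. The orders
along~$D$ of the variables and of the walls are universal, and hence
so are~$x_1$, $o(X^{(1)})$, and~$o(Y_5^{(1)})$. For $n\ge1$,
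Proposition~\ref{prop:geometry}(b) shows that $m(Y_i^{(n)})$ and the
factors $\psi_\nu(W_i^{(n)})$ of~$\alpha^{(n)}$ are units along~$D$.
So for $n\ge1$ we have $o(X^{(n+1)})=0$ and
\begin{align}
  x_{n+1}&=o\bigl(X^{(n)}\bigr)+2\Theta(x_n),\label{eq:x}\\
  o\bigl(Y_5^{(n+1)}\bigr)
     &=2\,o\bigl(Y_1^{(n)}\bigr)+2\,o\bigl(y^{(n)}\bigr),\label{eq:Y5}\\
  \ord_D\alpha^{(n)}&=\bigl(\ord_DW_1^{(n)}\bigr)^+.\label{eq:alpha}
\end{align}
By~\eqref{eq:x}, all of the~$x_n$ are universal. This proves~(a) for
non-special walls. For a special wall, the coefficient of~$z^n$
in~$G_{w,D}$ is $o(Y_5^{(n)})^+$, and we consider three cases.

\smallskip\noindent\textbf{Case 1:} \emph{$D$ is $\{y=\infty\}$ or the
divisor of a wall in the denominator of~$\alpha$.} Here $x_n=0$ for
all~$n$, and $o(y^{(1)})=1$. By~\eqref{eq:alpha}, the
function~$\alpha^{(n)}$ is a unit along~$D$ for $n\ge1$. Hence
$o(y^{(n)})=1$ and $o(Y_5^{(n+1)})=2$ for all $n\ge1$.

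\smallskip
For every other~$D$, neither~$y$ nor~$\alpha$ has a pole along~$D$.
(For a coordinate divisor, use that~$\psi_\nu$ is finite and non-zero
at~$0$ and~$\infty$.) So~\eqref{eq:alpha} shows that in the two
remaining cases we have $o(y^{(n)})\le0$ for all~$n$.

\smallskip\noindent\textbf{Case 2:} \emph{$D$ is not covered by Case~1
and is not a starting divisor.} Then none of $X_1$, $Y_1$, $m(Y_1)$,
$m(Y_5)$ has a pole along~$D$. Since~$\Theta$ preserves the first
coordinate,~\eqref{eq:g} and~\eqref{eq:x} give $o(Y_1^{(n)})\le0$ for
all~$n$. So~\eqref{eq:Y5} gives $o(Y_5^{(n+1)})^+=0$ for all $n\ge1$.
If $D=\{y=0\}$, then in addition $o(Y_5^{(1)})=-2$ and every~$x_n$ is
zero, which proves the first half of~(b).

\smallskip\noindent\textbf{Case 3:} \emph{$D$ is a starting divisor.}
From~\eqref{eq:g} we see that $x_n=0$ for $n<n_D$, that
$x_{n_D}=(R_D,0,0,0)$, and that $x_{n+1}=2\Theta(x_n)$ for $n\ge n_D$.
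(When $D=\{Y_1=\infty\}$, the formula in
Proposition~\ref{prop:geometry}(b) is also true for $n=0$.) Thus
Lemma~\ref{lem:PL} gives
\begin{equation}
\label{eq:run}
  x_{n_D+n}=2^nR_D\,(1,q_n,c_n,c_n')\quad\text{for all $n\ge0$.}
\end{equation}

For $n<n_D\le2$, the function~$\alpha^{(n)}$ is a unit along~$D$ and
does not involve~$y$. Nor does the equation of~$D$ involve~$y$. So for
$n\le n_D$, the restriction of~$y^{(n)}$ to~$D$ is a polynomial of
degree one in~$y$, and $o(y^{(n)})=0$. Hence $o(Y_5^{(n)})$ is
universal for $1\le n\le n_D+1$. For $D=\{m(Y_5)=\infty\}$ we find
that $o(Y_5^{(2)})=2R$, which completes~(b).

We claim that
\begin{equation}
\label{eq:output}
  \ord_D\bigl(y^{(n_D+n+1)}-b_n\bigr)=R_D\quad\text{for all $n\ge0$.}
\end{equation}
For $n=0$ this holds because~$\alpha^{(n_D)}$ has order~$R_D$
and~$y^{(n_D)}$ is a unit. Let $n\ge1$. By~\eqref{eq:run},
\[
  o\bigl(W_i^{(n_D+n)}\bigr)=2^nR_D(2q_n-2i+1).
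\]
So this function has a pole of order at least~$2R_D$ if $i\le q_n$,
and a zero of order at least~$2R_D$ if $i>q_n$. Since
$\psi_\nu(\infty)=\nu$, $\psi_\nu(0)=1$, and $q_n\ge1$, the product
that defines~$\alpha$ telescopes, and we obtain
\[
  \ord_D\bigl(\alpha^{(n_D+n)}-\mu(q_n)\bigr)\ge2R_D.
\]
Now~\eqref{eq:output} follows by induction from the identity
\begin{multline*}
  y^{(n_D+n+1)}-b_n
  =\mu(q_n)\bigl(y^{(n_D+n)}-b_{n-1}\bigr)\\
   +\bigl(\alpha^{(n_D+n)}-\mu(q_n)\bigr)y^{(n_D+n)}.
\end{multline*}

Since $b_n\in K$, combining~\eqref{eq:Y5}, \eqref{eq:run},
and~\eqref{eq:output} yields
\[
  o\bigl(Y_5^{(n_D+n+2)}\bigr)=
  \begin{cases}
    2^{n+2}R_D&\text{if $b_n\ne0$,}\\
    2^{n+2}R_D-2R_D&\text{if $b_n=0$.}
  \end{cases}
\]
Both values are positive, and this completes the proof of~(a).

\smallskip
For~(c), choose $\Lambda\ge2$ with $2\|\Theta(x)\|\le\Lambda\|x\|$ in
the sup-norm. Then use~\eqref{eq:x}, together with the bound
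$o(Y_5^{(n+1)})\le2\|x_n\|+2$, which holds in all three cases. The
integer~$R$ enters only through the term $R\cdot o(m(Y_5))$ of~$x_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:g}}]
The right-hand side of~\eqref{eq:renewal} is the same for the two
special walls. Let~$\pi$ be the common value of their
series~$p_{D_w}$, and let~$\mathbf p$ be the vector formed by the
series~$p_{D_w}$ of the other walls. We use a subscript~$*$ for the
entry of a vector that corresponds to $\{m(Y_1)=\infty\}$. The divisor
$\{y=0\}$ contributes nothing to~\eqref{eq:renewal}, so that system
takes the form
\begin{align*}
  \mathbf p&=\mathbf E+G\mathbf p+\pi\mathbf H,\\
  \pi&=E_B+\mathbf G_B\cdot\mathbf p+H_B\pi.
\end{align*}
All of the series here have non-negative coefficients. We have
$E_B(0)=1$, while $G$, $\mathbf H$, $\mathbf G_B$, and~$H_B$ vanish
at~$0$. By Proposition~\ref{prop:kernel}(a), the matrix~$G$ and the
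vectors~$\mathbf E$ and~$\mathbf H$ are universal, and there are
universal $E_0,\mathbf G_0,H_0$ such that
\begin{gather*}
  E_B=E_0-2(z^2+z^3)B,\qquad H_B=H_0-2Rz^3B,\\
  \mathbf G_B\cdot\mathbf v=\mathbf G_0\cdot\mathbf v-2z^4B\,\mathbf v_*
  \quad\text{for all vectors $\mathbf v$.}
\end{gather*}
Eliminating~$\mathbf p$ gives $\pi=\Psi_B/(1-\Phi_B)$, where
\[
  \Psi_B=E_B+\mathbf G_B\cdot(1-G)^{-1}\mathbf E,\qquad
  \Phi_B=H_B+\mathbf G_B\cdot(1-G)^{-1}\mathbf H.
\]
These two series again have non-negative coefficients, and
\begin{equation}
\label{eq:Phi}
  \Phi_B=\Phi_0-\chi B\quad\text{with}\quad
  \chi=2Rz^3+2z^4\bigl((1-G)^{-1}\mathbf H\bigr)_*,
\end{equation}
where~$\Phi_0$ and~$\chi$ are universal.

Using Proposition~\ref{prop:kernel}(c), we compute a rational number
$0<z_1<1/\Lambda\le1/2$, independent of~$R$, such that the row sums
of~$G(z_1)$ are less than~$1$. We then choose~$R$ so that
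$2Rz_1^2>1$. The series $(1-G)^{-1}$, $\Psi_B$, $\Phi_B$, and~$\chi$
converge on $[0,z_1]$. Proposition~\ref{prop:kernel}(b) gives
$\Phi_B(z_1)\ge2Rz_1^2>1$, and $\Phi_B(0)=0$, so there is a unique
$z_B\in(0,z_1)$ with
\[
  \Phi_B(z_B)=1.
\]
The series~$\pi$ and
$\mathbf p=(1-G)^{-1}(\mathbf E+\pi\mathbf H)$ converge on $[0,z_B)$.
Since $\Psi_B\ge1$ there,~$\pi(z)$ tends to infinity as~$z$ increases
to~$z_B$. Proposition~\ref{prop:count} now shows that
\[
  \delta(g)=1/z_B.
\]
This depends on $(k,\mu)$ only through~$B$, which proves~(a).

In the situation of~(b), we have
\[
  B(z)-\tilde B(z)\ge z^n-\sum_{j>n}z^j>0\quad\text{for $0<z<1/2$.}
\]
So~\eqref{eq:Phi} gives $\Phi_B<\Phi_{\tilde B}$ on $(0,z_1]$, and
hence $z_B>z_{\tilde B}$.
\end{proof}

\section{Families with Prescribed Degenerations}
\label{sec:families}

It remains to let the labelling vary with a parameter.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:realize}}]
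The equations of the~$Z_i$ define closed subsets of~$\PP^r_\ZZ$, and a
family over~$\PP^r_\ZZ$ can be pulled back to~$T$. So we may assume
that $T=\PP^r_\ZZ$. Replacing a form by its products with suitable
powers of each of $t_0,\ldots,t_r$, we may also assume that the forms
$P_{i,0},P_{i,1},\ldots$ defining~$Z_i$ have a common degree~$d_i$.
Apply Proposition~\ref{prop:word} to the polynomials
\[
  Q_i=\sum_j\tau_{r+1}^{\,j}\,
      P_{i,j}(\tau_0-\tau_{r+1},\ldots,\tau_r-\tau_{r+1})
\]
in the variables $\tau_0,\ldots,\tau_{r+1}$. This produces a labelled
machine, and we choose~$R$ for it by Theorem~\ref{thm:g}.

Let $t=[t_0,\ldots,t_r]$ be a point with residue field~$\kappa$, let
$k=\kappa(\xi)$ with~$\xi$ a new variable, and let
$L=\sum_jt_j\xi^j\in k^*$. We specialize the labelling by setting
\[
  \tau_j=\xi+\frac{t_j}{L}\quad\text{for $0\le j\le r$,}\qquad
  \tau_{r+1}=\xi,\qquad\zeta=\e^8.
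\]
Each~$\tau_j$ is non-zero, because $\xi L+t_j$ is a polynomial of
positive degree in~$\xi$. So the labels lie in $k^*\e^{8\ZZ}$, and we
obtain a map $g=g_t$ as in Section~\ref{sec:map}. The polynomial~$Q_i$
specializes to $L^{-d_i}\sum_j\xi^jP_{i,j}(t)$, which is zero if and
only if $t\in Z_i$. Since~$\e^8$ is transcendental over~$k$,
Proposition~\ref{prop:word} shows that
\[
  \{n:b_n=0\}=\bigcup_{i\in I(t)}N_i.
\]
The sets~$N_i$ are non-empty and occur in increasing order, so
Theorem~\ref{thm:g} gives~(a) and~(b) with~$g_t$ in place of~$f_t$.

Now regard~$\e$ and~$\xi$ as two more coordinates, and define
$f_t:\PP^{12}_\kappa\dashrightarrow\PP^{12}_\kappa$ to be the
birational map that fixes them and acts on the other ten affine
coordinates by~\eqref{eq:g}. Its formulas have integer coefficients,
are homogeneous of degree~$0$ in~$t$, and have denominators that do
not vanish identically for any~$t$. Thus the maps~$f_t$ form a family
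over~$\PP^r_\ZZ$, and every step of its construction is effective.

Finally we check that $\delta(f_t)=\delta(g_t)$. Clearly
$\deg f_t^n\ge\deg g_t^n$. For the other direction, write~$g_t^j$
using forms of degree $d=\deg g_t^j$ whose coefficients are
polynomials in $\kappa[\e,\xi]$, say of degree at most~$e$. The
$n$-fold composition of these forms has degree~$d^n$, and its
coefficients have degree at most~$ned^n$. Hence
$\deg f_t^{jn}\le(ne+1)d^n+1$, so $\delta(f_t)^j\le\deg g_t^j$. Taking
$j$th roots and letting $j\to\infty$ finishes the proof.
\end{proof}

\section{Semi-Continuity Implies the Converse}
\label{sec:converse}

To see that there are no further examples, we need two theorems of
Xie. The \emph{mixed degrees} of $f:\PP^N\dashrightarrow\PP^N$ are the
intersection numbers of the hyperplane classes on the graphs of the
maps $(f^{n_1},\ldots,f^{n_j})$. They can be read from the multigraded
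Hilbert polynomials of those graphs.

\begin{theorem}[Xie {\cite[Theorems~1.4 and~1.8]{Xie24}}]
\label{thm:xie}
\leavevmode
\begin{parts}
\Part{(a)}
There is an algorithm that computes the dynamical degree of a dominant
rational map of~$\PP^N$, over any field and to any given precision,
and that consults the map only through finitely many of its mixed
degrees.
\Part{(b)}
For a family over an integral noetherian scheme~$T$, and for every
$\rho\in\RR$, the set $\{t\in T:\delta(f_t)\le\rho\}$ is closed.
\end{parts}
\end{theorem}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:classify}}]
The implication (b)$\Rightarrow$(a) is trivial. Assume~(c). Since
the~$Z_i$ form a chain, any two of the sets~$I(t)$ are nested, and
$\varphi(s)<\varphi(t)$ if and only if $I(s)\supsetneq I(t)$. So
Theorem~\ref{thm:realize} gives~(b).

To prove (a)$\Rightarrow$(c), we may take $\varphi(t)=\delta(f_t)$. We
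begin with an observation. Let $Z\subseteq T$ be an irreducible closed
subset with generic point~$\eta$. Any finite set of mixed degrees
of~$f_\eta$ can be found by a Gr\"obner basis computation over the
function field of~$Z$, which uses finitely many field operations and
tests for zero. The same computation is valid at every point of~$Z$ at
which the functions that occur in it are defined and the non-zero ones
do not vanish. We can therefore compute a closed set $Z'\subsetneq Z$
such that these mixed degrees are constant on $Z\smallsetminus Z'$.

Fix $\rho\in\QQ$ and run the following procedure, starting with $Z=T$.
Apply Xie's algorithm to~$f_\eta$ with increasing precision until it
shows that $\delta(f_\eta)<\rho$ or that $\delta(f_\eta)>\rho$.
\begin{parts}
\Part{(i)}
In the first case, record~$Z$. By Theorem~\ref{thm:xie}(b), we have
$\varphi<\rho$ on all of~$Z$.
\Part{(ii)}
In the second case, compute~$Z'$ for the mixed degrees that were
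consulted. The algorithm runs identically at every point of
$Z\smallsetminus Z'$, so $\varphi>\rho$ there. Compute the irreducible
components of~$Z'$, as in~\cite{GTZ}, and repeat the procedure on each
of them.
\end{parts}
If the procedure terminates, then the union of the recorded sets is
$\{\varphi<\rho\}$. By noetherian induction, it does terminate
whenever~$\rho$ is not a value of~$\varphi$.

Run these procedures in parallel for all $\rho\in\QQ$, and list the
sets $\{\varphi<\rho\}$ as they are produced. This gives a computable
chain $Z_1,Z_2,\ldots$. If some~$Z_i$ contains~$s$ but not~$t$, then
$\varphi(s)<\varphi(t)$. Conversely, suppose that
$\varphi(s)<\varphi(t)$. Since~$T$ is noetherian,
Theorem~\ref{thm:xie}(b) shows that there is no strictly decreasing
sequence of values of~$\varphi$. So there is a least value greater
than~$\varphi(s)$. A rational number~$\rho$ strictly between these two
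values is not itself a value, and the set $\{\varphi<\rho\}$ is a
member of our chain that contains~$s$ but not~$t$.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:main}}]
(a) and (b). In~(a) we view~$T$ as a scheme over~$\QQ$, so that its
closed points are the $\Gal(\Qbar/F)$-orbits in~$T(\Qbar)$. In~(b) we
let $T=\Spec\ZZ$. Given a family, take a chain as in
Theorem~\ref{thm:classify}(c). The points at which~$\delta$ drops form
the union of those~$Z_i$ that are not equal to~$T$. We can recognize
these~$Z_i$ and list their points, so the union is recursively
enumerable. Conversely, given a recursively enumerable set of closed
points, let~$Z_i$ be the finite set produced in the first~$i$ steps of
its enumeration. The generic point~$\eta$ has $I(\eta)=\emptyset$, so
for the family of Theorem~\ref{thm:realize} we have
$\delta(f_t)<\delta(f_\eta)$ exactly when $t\in\bigcup Z_i$.

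\par\noindent(c) Let the~$Z_i$ be the zero sets of all forms in
$\ZZ[t_0,\ldots,t_r]$. Then~$I(t)$ determines the homogeneous prime
ideal of~$t$, and Theorem~\ref{thm:realize}(b) applies to any two
distinct points.

\par\noindent(d) Given a Turing machine, let $Z_i=\{i\}$ if it halts
within~$i$ steps, and let $Z_i=\emptyset$ otherwise. We can compute
the family of Theorem~\ref{thm:realize} from the Turing machine. Its
exceptional set is empty if the Turing machine never halts, and it is
a cofinite set of positive integers otherwise. So a test for bounded
height would solve the halting problem. For the second assertion,
compare this family with a fixed family whose exceptional set
is~$\ZZ$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:classify} also holds for the $j$th dynamical
degree~$\delta_j$, for each $j\ge2$, with~$\PP^{12+j}$ in place
of~$\PP^{12}$. Xie's two theorems apply to every~$\delta_j$. For the
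construction, let~$h$ be the monomial map of a matrix in
$\operatorname{GL}_j(\ZZ)$ that has $j-1$ eigenvalues of absolute
value greater than $\max_t\delta(f_t)$. The formula for the dynamical
degrees of monomial maps~\cite{FW} and the product formula~\cite{Tru}
give
\[
  \delta_j(f_t\times h)=\max_i\,\delta_i(f_t)\,\delta_{j-i}(h)
  =\delta(f_t)\,\delta_{j-1}(h),
\]
where we have used $\delta_i(f_t)\le\delta(f_t)^i$ and
$\delta_j(h)=1$.
\end{remark}

\end{document}
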